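\documentclass[a4paper]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb,indentfirst}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\def\R{\mathbb R}
\def\al{\alpha}
\def\ga{\gamma}
\def\Ga{\Gamma}
\def\la{\lambda}
\def\om{\omega}
\def\Om{\Omega}
\def\vp{\varphi}
\def\na{\nabla}
\def\pa{\partial}
\def\ov{\overline}
\def\d{\,\mathrm d}
\def\e{\mathrm e}
\def\cD{\mathcal D}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Rem}{Rem}

\title{\Large\bf A short proof of Carleman estimates and stability\\ for time-fractional advection-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of Li, Huang and Yamamoto (arXiv:1704.06011), the H\"older stability of a lateral Cauchy problem, and of the Carleman estimate behind it. The key step is to interpolate the Caputo derivative between $u$ and $\pa_tu$, using a weight that is nonincreasing in time. For the stability estimates, this step replaces the two separate methods of that paper. It covers all real orders up to $\frac34$, time-dependent coefficients, and all times before the final one. The other results of that paper follow briefly, subject to two corrections which we state explicitly.

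\medskip
\noindent{\bf Keywords}\quad Caputo derivative, Carleman estimate, interpolation inequality, lateral Cauchy problem, inverse source problem
\end{abstract}

\section{Introduction and main results}

A solute moving through a heterogeneous medium can be trapped for long periods. This memory effect is often modeled by adding to the advection-diffusion equation a Caputo derivative
\[
\pa_t^\al y(t)=\frac1{\Ga(1-\al)}\int_0^t(t-r)^{-\al}y'(r)\d r,\qquad 0<\al<1
\]
(see, e.g., \cite{SB}). With several orders $0<\al_\ell<\dots<\al_1<1$, the equation reads
\begin{equation}\label{eq}
Lu:=Pu+\sum_{j=1}^\ell q_j\pa_t^{\al_j}u=F,\qquad
Pu:=\pa_tu-\sum_{i,j=1}^na_{ij}\pa_i\pa_ju+\sum_{i=1}^nb_i\pa_iu+cu.
\end{equation}

For the order $\frac12$, Carleman estimates can be obtained by passing to an equation of integer order \cite{K,KM}. Unique continuation for multi-term fractional equations has been studied by pseudodifferential methods \cite{LN}. The closest work to ours is that of Li, Huang and Yamamoto \cite{LHY}, who treat the fractional terms as a perturbation of $P$ in two ways. For $\al_1<\frac12$ they design a weight containing $t^{2-2\al_1}$ and bound $\pa_t^\al u$ by $\pa_tu$ alone. This gives the result which they call their main theorem \cite[Theorem 2]{LHY}: stability for the lateral Cauchy problem on a short time interval. For rational orders up to $\frac34$ and time-independent coefficients, they instead differentiate the equation fractionally and estimate the resulting system.

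The stability estimates need neither the special weight nor the system. Roughly speaking, the Carleman estimate for $P$ controls $s^{-1}|\pa_tu|^2+s^3u^2$, and these two terms together control $s^{3-4\al}|\pa_t^\al u|^2$. Lemma \ref{lem} makes this precise using only the monotonicity of the weight in time. The cut-off function is monotone too and can be included in the weight, so the fractional terms cause no localization error.

The ingredients have well-known origins. The use of a weight decreasing in time to control a Volterra operator goes back to Bukhgeim and Klibanov \cite{BK}. Caputo derivatives are absorbed into Carleman estimates in \cite[Lemma 2.1]{LHY} and, for wave equations, in \cite{HKSY}. The unweighted interpolation inequality and Marchaud's formula \cite{SKM} are classical, and we insert the weight by the layer-cake argument of Hardy's lemma. For $P$ we use the standard splitting of \cite{FI,Y,LHY}, written as one pointwise identity in the tradition of \cite{LRS}. Our contribution is the weighted interpolation step and the simplification it allows.

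We now fix the setting, which is that of \cite{LHY}. Let $\Om\subset\R^n$ be a bounded $C^2$ domain and $Q=\Om\times(0,T)$. The matrix $a=(a_{ij})\in C^1(\ov Q)$ is symmetric and uniformly positive definite, and $q_j,b_i,c\in L^\infty(Q)$. All functions are real-valued. We write $H^{k,l}(Q)=L^2(0,T;H^k(\Om))\cap H^l(0,T;L^2(\Om))$ and $\pa_{\nu_A}u=a\na u\cdot\nu$. Let $\Ga\subset\pa\Om$ be nonempty and relatively open. There is $d\in C^2(\ov\Om)$ with
\begin{equation}\label{d}
\na d\ne0\ \text{on }\ov\Om,\qquad d>0\ \text{on }\Om\cup\Ga,\qquad d=0\ \text{on }\pa\Om\setminus\Ga.
\end{equation}
This is the standard geometric lemma of \cite{FI}, \cite[Lemma 4.1]{Y}, also used in \cite{LHY}. (Positivity on $\Ga$ can be arranged by adding a small smooth nonnegative function with zero set $\pa\Om\setminus\Ga$.) Our Carleman estimates use only the first condition in \eqref{d}.

For an arbitrary $h\in C^1[0,T]$ we put
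\[
\psi=d(x)-h(t),\qquad \vp=\e^{\la\psi},\qquad \mu=s\la\vp,\qquad
E(u)=\mu^{-1}|\pa_tu|^2+\mu|\na u|^2+\mu^3u^2.
\]
Throughout, $\la\ge\la_0\ge1$ with $\la_0$ sufficiently large, and $s\ge s_0(\la)\ge1$, where $s_0(\la)$ is chosen so that
\begin{equation}\label{mu}
\mu\ge\la^2\quad\text{on }\ov Q.
\end{equation}
Constants $C$ are independent of $u,s,\la$, while $C_\la$ may depend on $\la$. For a domain $D\subset Q$ with piecewise smooth boundary and unit normal $(\nu_x,\nu_t)$, and for $\chi\in C^2(\ov Q)$, we define
\begin{align*}
B_D(u)&=\int_{\pa D}\big(u^2+|\na u|^2+|\nu_x|\,|\pa_tu|^2\big),\\
\Rem(u)&=s\int_Q\big(|\pa_t\chi|^2+|\na\chi|^2+|\na^2\chi|^2\big)\big(u^2+|\na u|^2\big)\e^{2s\vp}+\e^{C_\la s}B_Q(\chi u).
\end{align*}
Since $\pa_tu$ has no trace for a general $u\in H^{2,1}(D)$, an estimate on $D$ is understood in the usual way: it holds on the completion of $C^2(\ov D)$ in the norm $(\|u\|_{H^{2,1}(D)}^2+B_D(u))^{1/2}$. For $D=Q$ we allow every $u\in H^{2,1}(Q)$, with $B_Q(u)=\infty$ if the lateral trace of $u$ has no time derivative in $L^2$.

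\begin{thm}\label{T1}
{\rm(i)} Uniformly in $\tau\in[-4,0]$,
\begin{equation}\label{CP}
\la\int_D\mu^\tau E(u)\e^{2s\vp}\le C\int_D\mu^\tau|Pu|^2\e^{2s\vp}+C_\la\e^{C_\la s}B_D(u).
\end{equation}
{\rm(ii)} If $\al_1\le\frac34$, $h'\ge0$, $\chi\ge0$ and $\pa_t\chi\le0$, then for $u\in H^{2,1}(Q)$,
\begin{equation}\label{CL}
\la\int_Q\chi^2E(u)\e^{2s\vp}\le C\int_Q\chi^2|Lu|^2\e^{2s\vp}+C_\la\Rem(u).
\end{equation}
\end{thm}

Part (i) with $\tau=0$ and $h=\beta t^{2-2\al_1}$ gives \cite[Theorem 1]{LHY}, because $\nu_x=0$ on the face $t=0$. Part (ii) leads directly to the main theorem.

\begin{thm}[Main theorem]\label{T2}
Let $\al_1\le\frac34$ and $0<T'<T$, and let $\Om_0\subset\Om$ be open with $\ov{\Om_0}\subset\Om\cup\Ga$. There are $C>0$ and $\theta\in(0,1)$ such that every solution $u\in H^{2,1}(Q)$ of \eqref{eq} satisfies
\begin{equation}\label{S1}
\|u\|_{H^{1,1}(\Om_0\times(0,T'))}\le C\big(\cD+M^{1-\theta}\cD^\theta\big),
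\end{equation}
where $M=\|u\|_{H^{1,0}(Q)}$ and
\[
\cD=\|u(\cdot,0)\|_{H^1(\Om)}+\|F\|_{L^2(Q)}+\|u\|_{H^1(\Ga\times(0,T))}+\|\pa_{\nu_A}u\|_{L^2(\Ga\times(0,T))}.
\]
Moreover,
\begin{equation}\label{S2}
\|u\|_{H^{1,1}(\Om_0\times(0,T'))}\le C\|u\|_{H^{1,1}(Q)}^{1-\theta}\cD^\theta.
\end{equation}
\end{thm}

Theorem 2 of \cite{LHY} is \eqref{S2} for $\al_1<\frac12$ and one sufficiently small $T'$.

The next three statements are not needed for the main theorem. They recover the remaining results of \cite{LHY}. The first concerns weights that need not be monotone. We write $D_t^\ga$ for the Riemann--Liouville derivative of order $\ga$, which is a fractional integral if $\ga<0$.

\begin{thm}\label{T3}
Let $\al_1\le\frac34$ and let the coefficients of $L$ be independent of $t$. Let $\Lambda$ be an additive subgroup of $\R$ containing $1,\al_1,\dots,\al_\ell$, and put $I=\Lambda\cap(-\frac12,\frac12]$ and $\tau(\ga)=-4(\ga-\inf I)$. Suppose that $Lu=F$, $u(\cdot,0)=0$, and the family $u_\ga=D_t^\ga u$, $\ga\in I$, is bounded in $H^{2,1}(Q)$. Then, for arbitrary $h$ and $\chi$,
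\[
\la\sup_{\ga\in I}\int_Q\chi^2\mu^{\tau(\ga)}E(u_\ga)\e^{2s\vp}
\le\sup_{\ga\in I}\Big\{C\int_Q\chi^2\mu^{\tau(\ga)}|D_t^\ga F|^2\e^{2s\vp}+C_\la\Rem(u_\ga)\Big\}.
\]
\end{thm}

For the second derivatives we use the space $H^{3/2}$ of traces of $H^2(\Om)$, with the quotient norm.

\begin{thm}\label{T4}
Theorem \ref{T1} with $D=Q$ and Theorem \ref{T3} remain true if we add $\mu^{-1}|\na^2u|^2$ to the definition of $E(u)$ and $\|u\|^2_{L^2(0,T;H^{3/2}(\pa\Om))}$ to that of $B_Q(u)$. Estimate \eqref{S1} remains true with $H^{2,1}$ on the left if we add $\|u\|_{L^2(0,T;H^{3/2}(\Ga))}$ to $\cD$.
\end{thm}

These statements contain Theorems 3 and 4 of \cite{LHY} with one correction. The bounds for $\na^2u$ are printed there without the $H^{3/2}$ term, and in that form they are false (Remark \ref{counter}).

Finally, we consider the inverse source problem.

\begin{thm}\label{T5}
Let $\al_1\le\frac34$, let the coefficients of $L$ be independent of $t$, and let $\Om_0$ be as in Theorem \ref{T2}. Assume $R,\pa_tR\in L^\infty(Q)$ and $|R(\cdot,t_0)|\ge r_0>0$ for some $t_0\in(0,T)$. There are $C>0$ and $\theta\in(0,1)$ such that, whenever $f\in L^2(\Om)$, $Lu=R(x,t)f(x)$, both $u$ and $v=\pa_tu$ belong to $H^{2,1}(Q)$, and $v(\cdot,0)=0$, we have
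\[
\|f\|_{L^2(\Om_0)}\le C\big(\cD+M^{1-\theta}\cD^\theta\big).
\]
Here $M=\|v\|_{H^{1,0}(Q)}$ and $\cD=\|u(\cdot,t_0)\|_{H^2(\Om)}+\|v\|_{H^1(\Ga\times(0,T))}+\|\pa_{\nu_A}v\|_{L^2(\Ga\times(0,T))}$.
\end{thm}

The second correction concerns $R$. Theorem 5 of \cite{LHY} is printed with the hypothesis $D_t^{1/2}R\in L^\infty(Q)$, but its proof uses $D_t^{j/4}R\in L^\infty(Q)$ for $3\le j\le6$. We need only $j=4$. We make no claim under the printed hypothesis alone.

Section \ref{sec2} contains the whole proof of Theorems \ref{T1} and \ref{T2}. Theorems \ref{T3}--\ref{T5} are proved in Section \ref{sec3}, and Section \ref{sec4} closes with some remarks.

\section{Carleman estimate for monotone weights and its application}\label{sec2}

We first estimate $P$, then absorb the fractional terms, and then choose the weight and the cut-off function.

\subsection{Carleman estimate for the parabolic part}

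\begin{proof}[\bf Proof of Theorem \ref{T1}(i)]
Let $u\in C^2(\ov D)$ and set
\begin{gather*}
W=\mu^{\tau/2}\e^{s\vp},\qquad w=Wu,\qquad g=\mu|\na w|^2+\mu^3w^2,\\
\sigma=a\na d\cdot\na d,\qquad p=\mu^2\sigma,\qquad m=2\la\mu\sigma,\qquad X=2\mu\,a\na d,\qquad V=\pa_t+X\cdot\na.
\end{gather*}
Then $\min_{\ov Q}\sigma>0$, $\na_{x,t}\mu=\la\mu\na_{x,t}\psi$ and $\na_{x,t}\log W=(\mu+\tau\la/2)\na_{x,t}\psi$. Since $Pu=\pa_tu-\dv(a\na u)+O(|\na u|+|u|)$, the product rule gives
\begin{equation}\label{split}
WPu=S+N+O(\la|\na w|+\la\mu|w|),\qquad S=-\dv(a\na w)-pw,\quad N=Vw+mw.
\end{equation}
By \eqref{mu}, the square of the error is $O(g)$.

Put $G=\frac12(a\na w\cdot\na w-pw^2)$ and $J=\pa_tG+\dv(GX-Na\na w)$. We start from $SN=-\dv(Na\na w)+a\na w\cdot\na N-pwN$ and use
\begin{align*}
\na N&=V\na w+\sum_k(\pa_kw)\na X_k+m\na w+w\na m,\\
VG&=a\na w\cdot V\na w-pwVw+\tfrac12(Va)\na w\cdot\na w-\tfrac12(Vp)w^2,
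\end{align*}
together with $VG=\pa_tG+\dv(GX)-G\dv X$. The result is the identity
\begin{equation}\label{id}
\begin{aligned}
SN={}&J+(2m-\dv X)G+\tfrac12(Vp)w^2+\sum_k(a\na w\cdot\na X_k)\pa_kw\\
&-\tfrac12(Va)\na w\cdot\na w+w\,a\na w\cdot\na m.
\end{aligned}
\end{equation}
By \eqref{mu}, its coefficients satisfy
\begin{gather*}
\na X_k=2\la\mu(a\na d)_k\na d+O(\mu),\qquad \dv X=m+O(\mu),\\
Vp=4\la\mu^3\sigma^2+O(\mu^3),\qquad Va=O(\mu),\qquad \na m=O(\mu^2).
\end{gather*}
Hence, with a constant $c_0>0$,
\[
SN-J=\la\mu\sigma\,a\na w\cdot\na w+\la\mu^3\sigma^2w^2+2\la\mu(a\na d\cdot\na w)^2+O(g)\ge(c_0\la-C)g.
\]
As $N^2+2SN\le(S+N)^2\le2W^2|Pu|^2+Cg$, we obtain for large $\la$
\begin{equation}\label{pt}
N^2+c_0\la g\le2W^2|Pu|^2-2J.
\end{equation}
On the other hand, $|\pa_tw|\le|N|+C(\mu|\na w|+\mu^2|w|)$, so
\[
\la W^2E(u)\le C\la\big(\mu^{-1}|\pa_tw|^2+g\big)\le C(N^2+\la g).
\]
The divergence theorem gives $|\int_DJ|\le C_\la\e^{C_\la s}B_D(u)$, because $\pa_tw$ occurs only in the spatial component of the flux. Integrating \eqref{pt} therefore proves \eqref{CP} on $C^2(\ov D)$, and hence on the completion.

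It remains to consider $D=Q$ and $u\in H^{2,1}(Q)$ with $B_Q(u)<\infty$. The traces of $u$ and $\na u$ in $L^2(\pa Q)$ depend continuously on $u\in H^{2,1}(Q)$. Thus even reflection at $t=0,T$ and mollification in $t$ approximate $u$, in $H^{2,1}(Q)$ and in $B_Q$, by elements of $H^1(0,T;H^2(\Om))$. Both sides of \eqref{CP} are continuous on the latter space, in which $C^2(\ov Q)$ is dense.
\end{proof}

We now apply \eqref{CP} to $\chi u$. The product rule gives
\begin{align*}
\chi^2E(u)&\le2E(\chi u)+2\mu(|\pa_t\chi|^2+|\na\chi|^2)u^2,\\
|P(\chi u)-\chi Pu|&\le C(|\pa_t\chi|+|\na\chi|+|\na^2\chi|)(|u|+|\na u|).
\end{align*}
Since $\mu^\tau\le1$ and $\mu\le C_\la s$, it follows that
\begin{equation}\label{cut}
\la\int_Q\chi^2\mu^\tau E(u)\e^{2s\vp}\le C\int_Q\chi^2\mu^\tau|Pu|^2\e^{2s\vp}+C_\la\Rem(u).
\end{equation}

\subsection{Carleman estimate for the fractional equation}

The following inequality in one variable is all that we need to know about the Caputo derivative.

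\begin{lem}\label{lem}
Let $0<\al\le\frac34$. Let $\om\ge0$ and $\mu\ge1$ be $C^1$ functions on $[0,T]$ such that $\mu$ and $\om/\mu$ are nonincreasing. Then every $y\in H^1(0,T)$ with $y(0)=0$ satisfies
\[
\int_0^T\om^2|\pa_t^\al y|^2\d t\le C\int_0^T\om^2\big(\mu^{-1}|y'|^2+\mu^3y^2\big)\d t,
\]
where $C$ depends only on $\al$.
\end{lem}

\begin{proof}
Extend $y$ by zero to $t<0$. From $y(t)-y(t-r)=\int_0^ry'(t-\rho)\d\rho$ and Fubini's theorem we get Marchaud's formula
\[
\pa_t^\al y(t)=\frac\al{\Ga(1-\al)}\int_0^\infty\frac{y(t)-y(t-r)}{r^{1+\al}}\d r.
\]
Fix $\eta\in(0,T]$. In $L^2(0,\eta)$, the numerator has norm at most $\min\{r\|y'\|,2\|y\|\}$. Splitting the integral at $r=\mu(\eta)^{-2}$ gives $\|\pa_t^\al y\|\le C(\mu(\eta)^{2\al-2}\|y'\|+\mu(\eta)^{2\al}\|y\|)$. Since $\al\le\frac34$,
\begin{equation}\label{int}
\int_0^\eta|\pa_t^\al y|^2\d t\le C\mu(\eta)^{-1}\int_0^\eta|y'|^2\d t+C\mu(\eta)^3\int_0^\eta y^2\d t.
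\end{equation}
The functions $\mu^k\om$ are nonincreasing for $k\ge-1$. In particular, the measure $\mathrm d\pi=-2\om\om'\d\eta+\om(T)^2\delta_T$ is nonnegative. It satisfies $\pi([t,T])=\om(t)^2$ and, for $k=-1,3$,
\[
\int_{[t,T]}\mu^k\d\pi\le\mu(t)^k\om(t)\Big(-2\int_t^T\om'\d\eta+\om(T)\Big)\le2\mu(t)^k\om(t)^2.
\]
Integrating \eqref{int} with respect to $\mathrm d\pi(\eta)$ and exchanging the integrals proves the lemma.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}(ii)]
Put $\om=\chi\e^{s\vp}$. We have $s\vp\ge1$ by \eqref{mu}, and $\e^z/z$ increases for $z\ge1$. Hence $\mu$ and $\om/\mu$ are nonincreasing in $t$. Lemma \ref{lem}, applied to $y=u(x,\cdot)-u(x,0)$ for almost every $x$, gives
\[
\int_Q\om^2|\pa_t^{\al_j}u|^2\le C\int_Q\om^2E(u)+CT\int_\Om(\om^2\mu^3u^2)(x,0)\d x.
\]
The last term is at most $C_\la\e^{C_\la s}B_Q(\chi u)$. We substitute $Pu=Lu-\sum_jq_j\pa_t^{\al_j}u$ in \eqref{cut} with $\tau=0$. For large $\la$ the left-hand side absorbs $C\int_Q\om^2E(u)$, and \eqref{CL} follows.
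\end{proof}

\subsection{Application to a lateral Cauchy problem}\label{LCP}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
Choose $\kappa>0$ with $d\ge3\kappa$ on $\Om_0$. Let $\zeta$ be smooth and nondecreasing, with $\zeta=0$ on $(-\infty,\kappa]$ and $\zeta=1$ on $[2\kappa,\infty)$. Set
\[
h(t)=\Big(\frac{\max\{t-T',0\}}{T-T'}\Big)^3\max_{\ov\Om}d,\qquad \chi=\zeta(\psi).
\]
These functions satisfy the hypotheses of Theorem \ref{T1}(ii). We fix $\la$, allow constants to depend on it, and write $\vp_k=\e^{k\la\kappa}$.

The function $\chi$ vanishes near $t=T$ and near $(\pa\Om\setminus\Ga)\times[0,T]$. On $\Ga$, ellipticity bounds $\na u$ by the tangential gradient and $\pa_{\nu_A}u$. Therefore $B_Q(\chi u)\le C\cD^2$. The derivatives of $\chi$ are supported where $\vp\le\vp_2$, so
\begin{equation}\label{rem}
\Rem(u)\le Cs\e^{2s\vp_2}M^2+C\e^{Cs}\cD^2.
\end{equation}
On $\Om_0\times(0,T')$ we have $\chi=1$ and $\vp\ge\vp_3$. If $U$ denotes the left-hand side of \eqref{S1}, then \eqref{CL} gives
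\[
s^{-1}\e^{2s\vp_3}U^2\le Cs\e^{2s\vp_2}M^2+C\e^{Cs}\cD^2.
\]
Since $\vp_3>\vp_2$, there are $c_1,c_2>0$ such that
\begin{equation}\label{opt}
U\le C\big(\e^{-c_1s}M+\e^{c_2s}\cD\big)\qquad\text{for all }s\ge s_0.
\end{equation}
If $\cD=0$, let $s\to\infty$. Otherwise take $s=s_0+(c_1+c_2)^{-1}\log\max\{1,M/\cD\}$. This proves \eqref{S1} with $\theta=c_1/(c_1+c_2)$. Estimate \eqref{S2} follows from \eqref{S1} if $\cD\le\|u\|_{H^{1,1}(Q)}$, and from $U\le\|u\|_{H^{1,1}(Q)}$ otherwise.
\end{proof}

\section{Further Carleman estimates and applications}\label{sec3}

\subsection{Carleman estimate for general weights}

The idea of estimating several fractional derivatives at once, with different powers of $\mu$, is due to \cite{LHY}. Taking a supremum over the orders removes the parity cases and the rationality assumption from their argument.

\begin{proof}[\bf Proof of Theorem \ref{T3}]
On distributions supported in $t\ge0$ we have $D_t^\ga D_t^{\ga'}=D_t^{\ga+\ga'}$. Since $u(\cdot,0)=0$, we also have $\pa_tu=D_t^1u$ and $\pa_t^{\al_j}u=D_t^{\al_j}u$. Hence
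\begin{equation}\label{sys}
Pu_\ga=D_t^\ga F-\sum_jq_ju_{\ga+\al_j},\qquad\ga\in I.
\end{equation}
Let $Y<\infty$ be the supremum on the left in Theorem \ref{T3}. Every $\ga'\in\Lambda\cap(-\frac12,\frac32]$ satisfies
\begin{equation}\label{Y}
\int_Q\chi^2\mu^{\tau(\ga')+3}u_{\ga'}^2\e^{2s\vp}\le Y.
\end{equation}
This is clear if $\ga'\in I$. Otherwise $\ga'-1\in I$, and we use $u_{\ga'}=\pa_tu_{\ga'-1}$ and $\tau(\ga')+3=\tau(\ga'-1)-1$.

Now apply \eqref{cut} to $u_\ga$ with $\tau=\tau(\ga)\in[-4,0]$. Since $\tau(\ga)\le\tau(\ga+\al_j)+3$, estimate \eqref{Y} shows that the sum in \eqref{sys} contributes at most $CY$. We take the supremum over $\ga\in I$ and absorb $CY$ into $\la Y$.
\end{proof}

To obtain \cite[Theorem 3]{LHY} for a rational order with denominator $k$, take $\Lambda=\frac1k\mathbb Z$, take $h=\beta(t-t_0)^2$ minus a constant, and fix $\la$. In the notation of that paper, $I=\{j_1/k,\dots,j_k/k\}$ and $\tau(j/k)=-\frac4k(j-j_1)$. The terms $D_t^{j/k}u$ with $j_1\le j\le j_k+k$ are bounded by \eqref{Y}, and the term $\na u$ comes from $\ga=0$. Each $\Rem(u_\ga)$ is bounded by the quantity called $Low+Bdy$ there. Only the second derivatives remain.

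\subsection{Carleman estimate for the second derivatives}

\begin{proof}[\bf Proof of Theorem \ref{T4}]
We use the elliptic estimate \cite[Theorem 8.12]{GT}
\[
\|z\|_{H^2(\Om)}\le C\Big(\Big\|\sum_{i,j}a_{ij}\pa_i\pa_jz\Big\|_{L^2(\Om)}+\|z\|_{L^2(\Om)}+\|z\|_{H^{3/2}(\pa\Om)}\Big),\qquad z\in H^2(\Om),
\]
which is uniform in $t$. Take $z=Zu$ with $Z=\mu^{-1/2}W$. We have
\[
|z|+|\na^2z-Z\na^2u|\le CWE(u)^{1/2},\qquad
Z\Big|\sum_{i,j}a_{ij}\pa_i\pa_ju\Big|\le Z|Pu|+CWE(u)^{1/2}.
\]
Since $\la\le\mu$, integration in $t$ yields
\[
\la\int_Q\mu^{-1}W^2|\na^2u|^2\le C\int_QW^2\big(|Pu|^2+\la E(u)\big)+C_\la\e^{C_\la s}\|u\|^2_{L^2(0,T;H^{3/2}(\pa\Om))}.
\]
Thus \eqref{CP} holds with the enlarged $E$ and $B_Q$. So does \eqref{cut}, because $|\na^2(\chi u)-\chi\na^2u|\le2|\na\chi||\na u|+|\na^2\chi||u|$. The proofs of Theorem \ref{T1}(ii), Theorem \ref{T3} and \eqref{S1} are then unchanged. In the last of these, $\chi=0$ on $\pa\Om\setminus\Ga$, so $\|\chi u\|_{H^{3/2}(\pa\Om)}\le C\|u\|_{H^{3/2}(\Ga)}$.
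\end{proof}

For smooth $u$ with $u(\cdot,0)=0$, the quantities $M$ and $\cD$ of Theorem \ref{T2} are bounded by those of \cite[Theorem 4]{LHY}, since $D_t^{-1/2}$ is bounded on $L^2(0,T)$. That theorem therefore follows once the $H^{3/2}$ term is added.

\begin{rem}\label{counter}\rm
The added term cannot be omitted. Let $\Om$ be the unit disc, $L=\pa_t+\pa_t^{3/4}-\Delta$ and $u=t^2\,\mathrm{Re}(x_1+\mathrm ix_2)^N$. Then $|\na^2u|^2=2t^4N^2(N-1)^2|x|^{2N-4}$. As $N\to\infty$, its integral over the part of $Q$ near any fixed point of $\Ga\times(0,T)$ is of order $N^3$. On the other hand, $\Delta u=0$, and for $|\ga|\le\frac12$ the functions $D_t^\ga Lu$, $D_t^\ga u$ and $\na_{x,t}D_t^\ga u$ are $O(N)$ uniformly on $\ov Q$. For fixed $s$ and $\la$, the right-hand side in \cite[Theorem 3]{LHY} is therefore $O(N^2)$, and so is the square of the right-hand side in \cite[Theorem 4]{LHY}. Both printed bounds for $\na^2u$ thus fail near the lateral boundary.
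\end{rem}

\subsection{Application to an inverse source problem}

We follow the Bukhgeim--Klibanov scheme \cite{BK,Y}. The weight need not have a strict maximum at $t_0$, so the monotone weight serves again.

\begin{proof}[\bf Proof of Theorem \ref{T5}]
Take $h,\chi,\la$ as in Section \ref{LCP}, with $T'=t_0$. Put $\om=\chi\e^{s\vp}$ and $\om_0=\om(\cdot,0)$. Then $\om\le\om_0$ on $Q$. For $t\le t_0$ we have $\om=\om_0$, and $\mu\ge s$ is independent of $t$. Since $v(\cdot,0)=0$, for almost every $x$ we have
\[
\sup_{t\le t_0}v(x,t)^2\le2\int_0^{t_0}|v\,\pa_tv|\d t\le\frac1s\int_0^{t_0}E(v)\d t.
\]
Also $|\pa_t^{\al_j}u(x,t_0)|\le C\sup_{t\le t_0}|v(x,t)|$. The equation at $t=t_0$ therefore gives
\[
\int_\Om\om_0^2f^2\le\frac Cs\int_Q\om^2E(v)+C\e^{Cs}\|u(\cdot,t_0)\|_{H^2(\Om)}^2.
\]
The condition $v(\cdot,0)=0$ also implies $\pa_t\pa_t^{\al_j}u=\pa_t^{\al_j}v$, so $Lv=(\pa_tR)f$. Applying \eqref{CL} and \eqref{rem} to $v$, we obtain
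\[
\int_\Om\om_0^2f^2\le\frac Cs\int_\Om\om_0^2f^2+C\e^{2s\vp_2}M^2+C\e^{Cs}\cD^2.
\]
For large $s$ the first term on the right is absorbed. As $\om_0\ge\e^{s\vp_3}$ on $\Om_0$, we reach \eqref{opt} with $U=\|f\|_{L^2(\Om_0)}$ and a larger $s_0$, and conclude as before.
\end{proof}

One may take $\Om_0=\{x\in\Om:d(x)>4\epsilon\}$, as in \cite[Theorem 5]{LHY}. For smooth $u$ with $u(\cdot,0)=v(\cdot,0)=0$ we have $v=D_t^{-1/2}D_t^{3/2}u$, so our $M$ and $\cD$ are bounded by the ones used there.

\section{Conclusions and remarks}\label{sec4}

The main theorem rests on the identity \eqref{id}, Lemma \ref{lem} and one cut-off function. Apart from standard facts about Sobolev spaces, its only outside input is the existence of $d$. The same weight handles the inverse source problem, and the order $\frac12$ plays no special role.

The simpler argument also answers two questions raised in \cite[Section 4]{LHY}. First, irrational orders up to $\frac34$ are allowed. Second, $\Om_0$ and $T'$ are arbitrary in Theorem \ref{T2}, so $\cD=0$ implies $u=0$ in all of $Q$. This is weak unique continuation for \eqref{eq} with time-dependent coefficients and $\al_1\le\frac34$.

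In the main theorem, the restriction $\al_1\le\frac34$ enters only through \eqref{int}. We do not treat larger orders, and we do not remove the initial value from the data.

\begin{thebibliography}{99}
\bibitem{BK} A. L. Bukhgeim and M. V. Klibanov, Global uniqueness of a class of multidimensional inverse problems, Soviet Math. Dokl. 24 (1981), 244--247.

\bibitem{FI} A. V. Fursikov and O. Yu. Imanuvilov, Controllability of Evolution Equations, Lecture Notes Series 34, Seoul National University, 1996.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, Elliptic Partial Differential Equations of Second Order, 2nd ed., Springer, 1983.

\bibitem{HKSY} X. Huang, Y. Kian, \'E. Soccorsi and M. Yamamoto, Determination of source and initial values for acoustic equations with a time-fractional attenuation, arXiv:2111.05240.

\bibitem{K} A. Kawamoto, H\"older stability estimate in an inverse source problem for a first and half order time fractional diffusion equation, arXiv:1611.05200.

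\bibitem{KM} A. Kawamoto and M. Machida, Lipschitz stability in inverse source and inverse coefficient problems for a first- and half-order time-fractional diffusion equation, arXiv:1811.06223.

\bibitem{LRS} M. M. Lavrent'ev, V. G. Romanov and S. P. Shishatskii, Ill-Posed Problems of Mathematical Physics and Analysis, American Mathematical Society, 1986.

\bibitem{LHY} Z. Li, X. Huang and M. Yamamoto, Carleman estimates for the time-fractional advection-diffusion equations and applications, arXiv:1704.06011. All numbering and comments refer to the arXiv text.

\bibitem{LN} C.-L. Lin and G. Nakamura, Unique continuation property for multi-terms time fractional diffusion equations, arXiv:1710.02384.

\bibitem{SKM} S. G. Samko, A. A. Kilbas and O. I. Marichev, Fractional Integrals and Derivatives: Theory and Applications, Gordon and Breach, 1993.

\bibitem{SB} R. Schumer, D. A. Benson, M. M. Meerschaert and B. Baeumer, Fractal mobile/immobile solute transport, Water Resour. Res. 39 (2003), 1296.

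\bibitem{Y} M. Yamamoto, Carleman estimates for parabolic equations and applications, Inverse Problems 25 (2009), 123013.
\end{thebibliography}

\end{document}
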